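# A short proof of the strict hierarchy for history-deterministic timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose, Henzinger, Lehtinen, Schewe and Totzke proved that, over infinite timed words, history-deterministic timed automata are strictly more expressive than deterministic ones and strictly less expressive than nondeterministic ones. We give a short proof from the definitions. Both separations follow from one fixed word and one lemma about moving a single event. The proof uses no regions, no cycles and no pumping. It works for arbitrary acceptance conditions, and it shows that some one-clock history-deterministic co-Büchi automaton cannot be complemented, even nondeterministically.

## 1. The theorem and previous work

An automaton is *history-deterministic* (HD) if its nondeterminism can be resolved using only the input read so far [8]. Henzinger, Lehtinen and Totzke [7] introduced HD timed automata and conjectured that they are more expressive than deterministic ones. Bose, Henzinger, Lehtinen, Schewe and Totzke proved this in [4]. Their journal paper [5, Theorems 4.6 and 4.9] establishes the hierarchy

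$$\text{deterministic}\ \subsetneq\ \text{history-deterministic}\ \subsetneq\ \text{nondeterministic}$$

for the languages of timed parity automata. We prove it in the following form.

**Theorem 1.** There are timed languages $K$ and $P$ over a one-letter alphabet with these properties.

- **(a)** $K$ is recognised by a one-clock HD co-Büchi timed automaton.
- **(b)** No timed automaton recognises the complement of $K$. Consequently, no deterministic timed automaton recognises $K$.
- **(c)** $P$ is recognised by a one-clock reachability timed automaton, but by no HD timed automaton.

The negative statements allow any number of clocks, diagonal guards, and any set of transition sequences as acceptance condition. The theorem holds whether or not zero delays are allowed, and whether or not time must diverge.

**The previous proof.** The hard part of the hierarchy is that $K$ is not deterministic. The only proof I know is that of [4, 5]. It builds two words adaptively against a given deterministic automaton, using three families of intervals. In each time unit it finds a cycle of the region graph and replays it twice. An induction bounding the fractional parts of all clocks shows that the replays are possible [5, Lemma 4.7]. The second separation has its own argument, and Zeno words need a modified automaton [5, Remark 4.8].

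**What is new.** We replace that construction by a count. Our word has $2^n$ events in the time unit $(n,n+1)$, each in its own cell. For any run with $k$ clocks, at most $2k$ of these events cannot be moved freely within their cells. Since $\sum_n 2k/2^n$ converges, we can line up one event from each late time unit without changing the run.

The word does not depend on the automaton, and the argument does not use determinism. This gives (b), which is stronger than [5, Theorem 4.6]. The same word and lemma give (c). One automaton gives (a) under all conventions on time.

**What is borrowed.** The two languages are those used in [5], as is the idea that the resolver should follow the oldest surviving candidate. The observation that finitely many clocks cannot remember many events of one time unit goes back to Alur and Dill [1], and it also underlies the proof of (c) in [5]. The summation is the usual Borel–Cantelli argument.

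Sections 2–4 contain the whole proof of Theorem 1 and use no result of automata theory. An independent appendix reproves the remaining expressiveness theorem of [5], that HD safety and reachability automata can be determinised. The complexity results of [5] are not revisited.

## 2. Definitions

A *timed word* is an infinite sequence $(a_1,t_1)(a_2,t_2)\cdots$ of *events*, with letters $a_i$ from a finite alphabet and real times $0=t_0\le t_1\le t_2\le\cdots$. One may require the inequalities to be strict, and one may require *divergence*, $t_i\to\infty$. Fix any of the four resulting conventions. Over one letter, we identify an event with its time. We write $\mathbb N=\{0,1,2,\dots\}$.

A *timed automaton* has finitely many states, clocks and transitions, and an initial state. A transition has a source, a target, a letter, a guard, and a set of clocks to reset. A guard is a Boolean combination of *tests* comparing a clock $x$, or a difference $x-y$, with an integer. The value of a clock is the current time minus the time of its last reset. All clocks count as reset at time $0$. A *configuration* consists of a state and the clock values. As in [5], every configuration has an enabled transition for every letter.

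A *run* on a word is a path of transitions from the initial state that reads the letters of the word and whose $i$th guard holds at time $t_i$. The *acceptance condition* is a set of infinite transition sequences, and a word is accepted if it has a run in this set. Reachability, safety, co-Büchi and parity conditions are special cases.

The automaton is *deterministic* if every configuration has exactly one enabled transition per letter. It is *HD* if it has a *resolver*. This is a rule that chooses the $i$th transition of a run from the first $i$ events, and that produces an accepting run on every accepted word.

A word *skips* a real number $s$ if $t_{j-1}<s<t_j$ for some $j$. An index $i\ge0$ *survives* if no point of $t_i+\mathbb N$ is skipped. The two languages are

$$K=\{\text{words in which some index survives}\},$$

$$P=\{\text{words with two events exactly one time unit apart}\}.$$

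A divergent word is in $K$ exactly when, for some $t$, it has events at all of $t,t+1,t+2,\dots$.

## 3. The two lower bounds

For $n\in\mathbb N$, call the interval $(n,n+1)$ *round $n$*. Cut it into $2^n$ open *cells* of length $2^{-n}$. Let $w$ be the word with one event at the midpoint of every cell:

$$w=\tfrac12,\quad 1+\tfrac14,\ 1+\tfrac34,\quad 2+\tfrac18,\ 2+\tfrac38,\ 2+\tfrac58,\ 2+\tfrac78,\quad\dots$$

The events of $w$ have pairwise distinct fractional parts, so $w\notin K$. All words in this section are strictly increasing and divergent, so they are allowed under every convention.

Let $\rho$ be any run on $w$ of an automaton with $k$ clocks. Let $c_n$ be its configuration at time $n$, and let $S_n$ be the set of last reset times of the clocks at that moment. Thus $|S_n|\le k$.

Call a cell of round $n$ *blocked* if it meets $(S_n\cup S_{n+1})+\mathbb Z$, and *free* otherwise. A set $s+\mathbb Z$ has at most one point in a round, so **each round has at most $2k$ blocked cells**.

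**Lemma 2.** Move the event of one free cell of round $n$ to any other point of that cell. Then the transitions of $\rho$ in round $n$ can still be taken from $c_n$, and they still lead to $c_{n+1}$ at time $n+1$.

*Proof.* Let $I$ be the cell and $t$ its event. The move preserves the order of events. Every test made in the round compares an integer with a difference of two times, each of which is an event of the round or an element of $S_n$. The move changes this difference only if one of the times is $t$ and the other is some $s\ne t$. In that case the outcome depends only on the position of $t$ relative to the points of $s+\mathbb Z$.

But $s+\mathbb Z$ misses $I$. If $s\in S_n$, this is because $I$ is free. If $s$ is another event of the round, it is because $s$ lies in another cell. So every test keeps its outcome.

Finally, $t\notin S_{n+1}$ because $I$ is free. So the clock values at time $n+1$ are unchanged. ∎

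### Proof of Theorem 1(b)

Suppose an automaton with $k$ clocks recognises the complement of $K$. Let $\rho$ be an accepting run on $w$. The set

$$B_n=\{\theta\in(0,1): n+\theta\text{ lies in a blocked cell}\}$$

has measure at most $2k/2^n$. Choose $N$ with $\sum_{n\ge N}2k/2^n<1$. Then some irrational $\theta\in(0,1)$ lies in no $B_n$ with $n\ge N$. Cell endpoints are rational, so $n+\theta$ lies in a free cell for every $n\ge N$.

In each round $n\ge N$, move the event of that cell to $n+\theta$. By Lemma 2, every round still leads from $c_n$ to $c_{n+1}$ by the same transitions. So $\rho$ is an accepting run on the new word. But this word has events at $N+\theta,\ N+1+\theta,\dots$, so it lies in $K$. This is a contradiction.

A deterministic automaton has exactly one run on each word, so complementing its acceptance condition complements its language. Hence none recognises $K$. ∎

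### Proof of Theorem 1(c)

A reachability automaton for $P$ guesses an event, resets its clock $x$ there, and enters a final state at a later event with $x=1$.

Suppose an HD automaton with $k$ clocks recognises $P$. Let $\rho$ be the resolver's run on $w$. Choose $n$ with $2^n>2k$, and let $t$ be the event of a free cell of round $n$. Let $v$ consist of the events of $w$ before time $n+1$, followed by

$$t+1,\ t+3,\ t+5,\ \dots$$

Then $v\in P$, so the resolver's run on $v$ is accepting. This run agrees with $\rho$ up to time $n+1$.

Now move $t$ to an irrational point of its cell. By Lemma 2, the same run accepts the new word. But the only events of that word that share a fractional part are $t+1,t+3,\dots$, and their differences are even. So the word is not in $P$, a contradiction. ∎

## 4. The automaton: proof of Theorem 1(a)

Take one state, one clock $x$, and three transitions.

| Transition | Guard | Resets $x$ |
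|---|---|---|
| wait | $x<1$ | no |
| tick | $x=1$ | yes |
| restart | true | yes |

A run accepts if it restarts finitely often. This is a co-Büchi condition. For acceptance on states, use two states that record whether the last transition was a restart.

Suppose $x=0$ just after step $i$, where step $0$ is the start. While only waits and ticks follow, $x$ measures the time since the latest point of $t_i+\mathbb N$ at which a step occurred. Hence:

> $(*)$ At each later event $t_j$, up to and including the next restart, $x\equiv t_j-t_i \pmod 1$. Moreover, $x>1$ exactly when a point of $t_i+\mathbb N$ has just been skipped.

**Accepted words lie in $K$.** In an accepting run, let $i$ be the step of the last restart, or $0$ if there is none. No later event has $x>1$, so $i$ survives by $(*)$.

**A resolver accepts every word of $K$.** At step $j$, let $i\le j$ be the least index such that no point of $t_i+\mathbb N$ has been skipped so far. It exists because $j$ qualifies. The rule is:

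> Restart if $x>1$, or if $0<x<1$ and $t_j-t_i\in\mathbb N$. Otherwise wait or tick, whichever is enabled.

On a word of $K$, the index $i$ eventually settles on the least surviving index, since each smaller index is eventually disqualified. Consider only the steps after it has settled.

*Case 1: some step $j$ has $t_j-t_i\in\mathbb N$.* The rule leaves $x=0$ after this step. The index $j$ survives, because $t_j+\mathbb N\subseteq t_i+\mathbb N$. By $(*)$, neither reason to restart ever arises again.

*Case 2: there is no such step.* Then the next point of $t_i+\mathbb N$ is neither reached nor skipped, so time is bounded. Every restart is due to $x>1$, so successive restarts are more than one time unit apart. There are therefore finitely many.

In both cases the run accepts. So the automaton recognises $K$ and is HD. This completes the proof of Theorem 1. ∎

## Appendix. Safety and reachability

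The co-Büchi condition in Theorem 1(a) cannot be replaced by safety or reachability.

**Theorem 3** ([5, Theorem 4.5]). Every HD timed automaton $A$ with safety or reachability acceptance is equivalent to a deterministic one with the same states, clocks and type of acceptance.

We keep the outline of [5], which draws on [3]. We replace its run-tree construction [5, Lemma 4.2] by a single change of the time scale. Such maps are the *timed automorphisms* of [2, 6].

Make the unsafe states, or the final states, into sinks. This preserves the language and history-determinism, and deleting a finite prefix of a run no longer affects its acceptance.

For a configuration $c$, write $c+d$ for the result of a delay $d$, and $\tau(c)$ for the result of a transition $\tau$. Write $L(c)$ for the language of $A$ started in $c$ at time $0$. Call $c$ *HD* if $A$ started in $c$ has a resolver.

Let the integer $M\ge1$ bound the absolute values of the constants in guards. Write $c\sim c'$ if $c$ and $c'$ have the same state and satisfy the same tests, diagonal ones included, with constants in $[-M,M]$. The classes are called *regions*. There are finitely many, and each is described by a state and a guard.

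**Lemma 4.** If $c\sim c'$, there is an increasing bijection $f$ of $\mathbb R$, with $f(0)=0$ and $f(t+1)=f(t)+1$, that has the following property. A transition sequence can be taken from $c$ at times $0\le t_1\le\dots\le t_m$ exactly when it can be taken from $c'$ at times $f(t_1),\dots,f(t_m)$. The configurations reached at any time $t\ge t_m$ and at $f(t)$, respectively, lie in the same region.

*Proof.* Let $\nu,\nu'$ be the clock values in $c,c'$. Call $x$ *small* if $\nu(x)\le M$, and *large* otherwise. For $z\in\mathbb Z$ and small $x$, put

$$f(z)=z,\qquad f(z-\nu(x))=z-\nu'(x).$$

Since $c\sim c'$, this is well defined and strictly increasing. Extend it by linear interpolation.

The map $f$ preserves every comparison of a time difference with an integer. It also matches the last reset times, $-\nu(x)$ and $-\nu'(x)$, of the small clocks. So tests agree on the two sides if they involve only clocks that are small or have since been reset.

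Now let $x$ be large and not yet reset. If $y$ has not been reset either, then $x-y$ keeps its initial value on each side. The value of $x$ exceeds $M$ on both sides, and so does $x-y$ if $y$ has been reset. Thus all tests with constants in $[-M,M]$ agree. ∎

The map $f$ acts event by event and respects all four conventions. So it transports languages and resolvers from $c$ to $c'$. Taking $t_1=0$ shows that the same $f$ does this from $\tau(c)$ to $\tau(c')$, for every enabled $\tau$.

*Proof of Theorem 3.* Call an enabled transition $\tau$ *good* at $c$ if $\tau(c)$ is HD and $L(\tau(c))\supseteq L(\tau'(c))$ for every enabled $\tau'$ with the same letter. By Lemma 4, goodness depends only on the region of $c$. If $c$ is HD, then a resolver's response to a delay $d$ and a letter is good at $c+d$, since it must succeed on every continuation that some choice could accept.

For each region and letter, select a good transition if there is one, and any enabled transition otherwise. Restricting guards to these selections gives a deterministic automaton $D$ with $L(D)\subseteq L(A)$. By induction on the prefix read:

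> $(\dagger)$ After a prefix $u$, the configuration of $D$ is HD as a configuration of $A$, and from it $A$ accepts exactly the continuations that complete $u$ to a word of $L(A)$.

*Safety.* On a word of $L(A)$, this set of continuations is never empty. So $D$ never enters an unsafe sink, and it accepts.

*Reachability.* We change some selections, using a finite game on regions. From the region of $c$, Spoiler chooses a letter $a$, the region $r$ of $c+d$ for an allowed delay $d$, and declares whether this $d$ is positive. By Lemma 4, his options depend only on the region of $c$. At position $(a,r)$, Resolver chooses an enabled $a$-transition, which determines the next region.

A play *stalls* if eventually all delays are zero, or if some clock is eventually never reset and stays at most $M$. A run on a divergent word does not stall. Resolver wins if the play reaches a final state. If divergence is required, she also wins if it stalls.

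Her objective is a finite disjunction of co-Büchi conditions, hence a Rabin condition. We use a standard theorem [9, 10]: finite Rabin games are determined, and the Rabin player has one positional strategy $\sigma$ that wins from all her winning positions.

*Claim.* If $c$ is HD and $L(c)$ contains all words, then Resolver wins from the region of $c$.

Otherwise, play Spoiler's winning strategy against a resolver for $c$. Realise each move by an actual delay, taking $1/2$ whenever possible. The run avoids final states. This is a contradiction unless divergence is required and the times converge.

In that case the play does not stall, so each clock is reset infinitely often or eventually stays above $M$. Hence eventually all delays are below $1/2$, and each clock is below $1/2$ or above $M$. All delays in $(0,1/2]$ then lead to the same region, so any positive delay would have been chosen as $1/2$. Thus eventually all delays are zero, and the play stalls after all. This proves the claim.

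Now let $D$ follow $\sigma$ at the winning positions $(a,r)$, and keep the earlier selections elsewhere. We still have $L(D)\subseteq L(A)$. Once a run of $D$ meets a winning position, it follows $\sigma$ forever and so reaches a final state.

Suppose the run on some word of $L(A)$ never meets a winning position. Then $(\dagger)$ holds along it. Take a prefix on which some run of $A$ reaches a final sink. By $(\dagger)$, the configuration of $D$ after this prefix satisfies the hypothesis of the claim. So the next position is winning, a contradiction. Hence $L(D)=L(A)$. ∎

## References

1. R. Alur and D. L. Dill. A theory of timed automata. *Theoretical Computer Science* 126(2):183–235, 1994.
2. M. Bojańczyk and S. Lasota. A machine-independent characterization of timed languages. *ICALP 2012*.
3. U. Boker and K. Lehtinen. Token games and history-deterministic quantitative automata. *FoSSaCS 2022*.
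4. S. Bose, T. A. Henzinger, K. Lehtinen, S. Schewe and P. Totzke. History-deterministic timed automata are not determinizable. *Reachability Problems 2022*, LNCS 13608, 67–76.
5. S. Bose, T. A. Henzinger, K. Lehtinen, S. Schewe and P. Totzke. History-deterministic timed automata. *Logical Methods in Computer Science* 20(4), 1:1–1:28, 2024. arXiv:2304.03183.
6. L. Clemente, S. Lasota and R. Piórkowski. Determinisability of register and timed automata. *Logical Methods in Computer Science* 18(2), 2022. arXiv:2104.03690.
7. T. A. Henzinger, K. Lehtinen and P. Totzke. History-deterministic timed automata. *CONCUR 2022*, LIPIcs 243, 14:1–14:21.
8. T. A. Henzinger and N. Piterman. Solving games without determinization. *CSL 2006*, LNCS 4207, 395–410.
9. N. Klarlund. Progress measures, immediate determinacy, and a subset construction for tree automata. *Annals of Pure and Applied Logic* 69:243–268, 1994.
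10. W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoretical Computer Science* 200:135–183, 1998.
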